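\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mms}[1]{\mathrm{MMS}^{1\text{-out-of-}#1}}
\newcommand{\minshare}{p_{\mathrm{MMS}}}

\title{A Short Proof of the Ordinal Maximin Guarantees\\ for Group Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When indivisible items are divided among groups of agents, how large must $p$ be for every agent to be guaranteed her $1$-out-of-$p$ maximin share?
Manurangsi and Suksompong answered this question up to a constant factor by means of two randomized algorithms and three lower bound constructions.
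We give a short, self-contained proof of their result that uses one greedy algorithm and one construction, and does not distinguish between balanced and unbalanced group sizes.
The proof also yields more than the original statement: the algorithm is deterministic, and the lower bound holds with binary utilities and for any number of groups.
\end{abstract}

\section{Introduction}

Many resources are given to groups rather than to individuals.
A house goes to a family and a laboratory to a department, and the people who then share it may disagree about what it is worth.
A basic task in \emph{fair division} is to determine what can be promised to every one of these people at the same time.

For indivisible items, a standard benchmark is the \emph{maximin share (MMS)} of \citet{Budish11}.
An agent's \emph{$1$-out-of-$p$ MMS} is the highest value $t$ for which she can split the items into $p$ bundles, each worth at least $t$ to her.
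The natural choice of $p$ is the number of recipients.
For groups this choice is too demanding: with two groups of three agents, no positive fraction of the resulting share can be ensured for everyone \citep{Suksompong18}.

\citet{MS24} showed that the obstacle disappears under an \emph{ordinal} relaxation, in which $p$ is allowed to grow, and they found the rate at which it has to grow.
Their answer takes one form when a single group is far larger than the others, and a different form otherwise.
Their proof is divided accordingly.
The upper bounds come from two randomized algorithms, the second of which calls the first.
These rely on both Chernoff tail bounds, on results of \citet{AS22} for individual agents, and on an algorithm of \citet{DFL82} for approximating shares.
The lower bounds come from three constructions, two estimates for covering designs \citep{ES74,RSWR99}, and a case analysis that joins the constructions under a restriction on the number of groups.
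Is there one elementary argument in each direction that works for all group sizes?

\subsection{Our Results}

Suppose that $n$ agents with additive, non-negative utilities form $g\ge 2$ groups of sizes $n_1\ge\dots\ge n_g\ge 1$.
Write $\minshare(n_1,\dots,n_g)$ for the least positive integer $p$ such that, whatever the items and utilities, some allocation meets the $1$-out-of-$p$ MMS of all agents.
With logarithms in base~$2$, define
\[
w_i := \log(n_i+1),\qquad W := \sum_{i=1}^g w_i,\qquad R := \sum_{i=2}^g w_i,\qquad \lambda := \left\lceil \frac{W}{R}\right\rceil .
\]
We answer the question above by proving directly that $\minshare$ is always of order $W/\log\lambda$.

\begin{theorem}[Upper bound]\label{thm:ub}
For all group sizes $n_1\ge\dots\ge n_g$,
\[
\minshare(n_1,\dots,n_g)\le \left\lceil \frac{18W}{\log\lambda}\right\rceil .
\]
An allocation with this guarantee can be computed in deterministic polynomial time.
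\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
For all group sizes $n_1\ge\dots\ge n_g$,
\[
\minshare(n_1,\dots,n_g) > \frac{W}{20\log\lambda}.
\]
This remains true if every agent values every item at $0$ or $1$.
\end{theorem}

The two regimes of \citet{MS24} are recovered by estimating $\lambda$.

\begin{corollary}\label{cor:main}
Let $\beta := w_1/R$. With absolute implied constants,
\[
\minshare(n_1,\dots,n_g)=
\begin{cases}
\Theta\bigl(\log[(n_1+1)\cdots(n_g+1)]\bigr) & \text{if } \beta\le 1000;\\[2pt]
\Theta\bigl(\log(n_1+1)/\log\beta\bigr) & \text{if } \beta> 1000.
\end{cases}
\]
\end{corollary}

\begin{proof}
We have $\lambda = 1+\lceil\beta\rceil$.
If $\beta\le 1000$, then $2\le\lambda\le 1001$.
If $\beta>1000$, then $\beta\le\lambda\le\beta^2$ and $w_1\le W\le 2w_1$.
Substitute these estimates into Theorems~\ref{thm:ub} and~\ref{thm:lb}.
\end{proof}

Corollary~\ref{cor:main} contains Theorems~1.1 and~1.2 of \citet{MS24} in full.\footnote{Theorem numbers and comparisons refer to the conference version of that paper. Its non-asymptotic bounds for two groups are separate results, which we do not revisit.}
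For $\beta>1000$, their lower bound also assumes that $g\le(\log n)^{1-\delta}$ for a constant $\delta>0$ and that $n$ is sufficiently large.
Neither assumption is needed here.
Our proofs use no outside results apart from elementary inequalities such as $1+z\le e^z$ and $\binom{s}{r}\le (es/r)^r$.

\subsection{Additional Related Work}

The closest work is that of \citet{MS24}, and we know of no other proof of their bounds.
Several of our ingredients have earlier sources.

Our algorithm adapts the method of \citet[Sec.~2]{Young01} for mixed packing and covering, which descends from derandomized rounding \citep{Raghavan88,Young95}.
We take from it the idea of trading a sum of growing weights against a sum of shrinking weights, together with the averaging argument that finds a good step.
What is specific to our proof is that every group but the largest has its own shrinking sum, that these sums are multiplied, and that the growing weights have base~$\lambda$.
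Leaving most of the value to the largest group is also a feature of the unbalanced algorithm of \citet{MS24}.
Groups that select items through weighted votes appear in the work of \citet{SS19} on democratic fairness.
To normalize utilities, we use the \emph{truncated proportional share} of \citet{BEF22}.

Our lower bound keeps the counting strategy of \citet{MS24}: the groups together need more items than there are.
Their instances already use agents who value all items equally, as well as agents indexed by all subsets of a given size.
A binary version of the latter appears in \citet{SS19}.
Replacing single items by blocks is a standard operation on covering designs \citep[Sec.~6.1]{GKP95}.
Our contribution here is to choose the number of items and the block sizes so that the $i$-th group needs more than a $w_i/W$ fraction of the items, in every regime.

Relaxations of envy-freeness and proportionality for groups have been studied using discrepancy theory \citep{MS22,Dupre26,SSCK26}.
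Those results measure unfairness by a number of items to be removed or added, and they play no role in our proofs.

\section{Preliminaries}

Let $N$ be the set of agents, $N_1,\dots,N_g$ the groups, and $M$ a set of $m$ items.
Agent $a$ values item $\ell$ at $u_a(\ell)\ge 0$ and a bundle $S\subseteq M$ at $u_a(S)=\sum_{\ell\in S}u_a(\ell)$.
In statements about running time, these values are rationals written in binary.
An \emph{allocation} $(A_1,\dots,A_g)$ partitions $M$ into possibly empty bundles, and gives utility $u_a(A_i)$ to each $a\in N_i$.
Since $W>R\ge 1$, the definition of $\lambda$ yields
\begin{equation}\label{eq:lambda}
2\le \lambda\le W+1 \qquad\text{and}\qquad (\lambda-1)R< W\le\lambda R .
\end{equation}

\subsection{Ordinal MMS}

\begin{definition}
For a positive integer $p$ and an agent $a$, let
\[
\mms{p}_a := \max_{(B_1,\dots,B_p)}\ \min_{1\le j\le p} u_a(B_j),
\]
where the maximum ranges over partitions of $M$ into $p$ possibly empty bundles.
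When $p$ is fixed, we call this value the \emph{share} of $a$, and say that a bundle \emph{satisfies} $a$ if she values it at no less than her share.
An \emph{$\mms{p}$ allocation} is one in which each $A_i$ satisfies all members of $N_i$.
\end{definition}

Merging two bundles of a partition shows that shares do not increase with $p$.
This has the following consequence.

\begin{observation}\label{obs:mono}
If some instance with group sizes $n_1,\dots,n_g$ has no $\mms{p}$ allocation, then $\minshare(n_1,\dots,n_g)>p$.
\end{observation}

\subsection{Normalized Utilities}

The next lemma puts all agents on a common scale.
Its existence claim is immediate for an agent with a positive share: take her optimal partition and rescale the values within each bundle so that they sum to~$1$.
To obtain an efficient procedure, we instead truncate the values as in \citet{BEF22}.

\begin{lemma}\label{lem:normal}
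Let $1\le p\le m$.
For each agent $a$, one can compute in polynomial time an additive function $v_a$ such that $v_a(\ell)\in[0,1]$ for all $\ell\in M$, $v_a(M)=p$, and every bundle $S$ with $v_a(S)\ge 1$ satisfies~$a$.
\end{lemma}

\begin{proof}
Let $s_k$ be the value to $a$ of all items other than her $k$ best ones, and let $t=\min_{0\le k<p} s_k/(p-k)$.
In a partition into $p$ bundles, at least $p-k$ bundles avoid these $k$ items, so the share of $a$ is at most $t$.
If $t=0$, set $v_a(\ell)=p/m$ for all $\ell$.
Otherwise, set $v_a(\ell)=\min\{1,u_a(\ell)/t\}$.
Then $v_a(S)\ge 1$ implies $u_a(S)\ge t$, and
\[
t\cdot v_a(M)=\sum_{\ell\in M}\min\{t,u_a(\ell)\}=\min_{0\le k\le m}(kt+s_k)=pt.
\]
The last equality holds because $kt+s_k\ge pt$ for every $k$, with equality for the $k$ that defines $t$.
\end{proof}

\section{Upper Bound}

This section proves Theorem~\ref{thm:ub}.
The largest group starts with all of the items, and the other groups take items from it one at a time until they are satisfied.
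Each item taken is chosen so that its benefit to the receiving group is large compared with its cost to the agents as a whole.
Such an item exists as long as the first bundle retains half of the total value in the eyes of every agent.
A potential function shows that it always does.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $p=\lceil 18W/\log\lambda\rceil$; since $\lambda\le W+1\le 2^W$, we have $p\ge 2$.
If $m<p$, all shares are zero and any allocation will do.
Assume that $m\ge p$, and take the functions $v_a$ from Lemma~\ref{lem:normal}.

Given an allocation $(A_1,\dots,A_g)$, define the positive weights
\begin{align*}
x_a &= \prod_{\ell\in M\setminus A_1}\bigl(1+(\lambda-1)v_a(\ell)\bigr) &&\text{for } a\in N,\\
y_a &= \prod_{\ell\in A_i}\bigl(1-v_a(\ell)/2\bigr) &&\text{for } a\in N_i,\ i\ge 2.
\end{align*}
Let $X=\sum_{a\in N}x_a$ and $Y_i=\sum_{a\in N_i}y_a$, and define the potential
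\[
\Phi = X\cdot (Y_2\cdots Y_g)^{4(\lambda-1)} .
\]
The algorithm is the following.
\begin{itemize}
\item Start from $(M,\emptyset,\dots,\emptyset)$, where $X=n$ and $Y_i=n_i$.
\item While $Y_i>1/2$ for some $i\ge 2$, move one item from $A_1$ to $A_i$ without increasing $\Phi$.
\end{itemize}

We first show that every allocation reached by the algorithm has
\begin{equation}\label{eq:half}
v_a(A_1)\ge p/2\qquad\text{for all } a\in N.
\end{equation}
The sum $Y_i$ changes only when it exceeds $1/2$, and a move at worst halves it, so $Y_i>1/4$ at all times.
As $\Phi$ is at most its initial value,
\[
X\le n\prod_{i=2}^g(4n_i)^{4(\lambda-1)}\le 2^{W+8(\lambda-1)R}\le 2^{9W}\le\lambda^{p/2}.
\]
The second inequality uses $n\le\prod_{i=1}^g(n_i+1)=2^W$ and $4n_i\le(n_i+1)^2=2^{2w_i}$, and the third uses~\eqref{eq:lambda}.
By convexity, $\lambda^z\le 1+(\lambda-1)z$ for $z\in[0,1]$.
Hence $\lambda^{v_a(M\setminus A_1)}\le x_a\le X\le\lambda^{p/2}$, which gives \eqref{eq:half} because $v_a(M)=p$.

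Next, we show that the required move always exists.
Fix the receiving group $N_i$, and define the \emph{cost} and the \emph{benefit} of an item $\ell\in A_1$ as the weighted averages
\[
c(\ell)=\sum_{a\in N}\frac{x_a}{X}\,v_a(\ell)\qquad\text{and}\qquad b(\ell)=\sum_{a\in N_i}\frac{y_a}{Y_i}\,v_a(\ell).
\]
The items of $A_1$ have total cost at most $p$ and, by \eqref{eq:half}, total benefit at least $p/2$.
Thus $A_1$ is non-empty and contains an item $\ell$ with $c(\ell)\le 2b(\ell)$.
Moving $\ell$ to $A_i$ multiplies $X$ by $1+(\lambda-1)c(\ell)$, multiplies $Y_i$ by $1-b(\ell)/2$, and leaves every other $Y_j$ unchanged.
Since $1+z\le e^z$, it multiplies $\Phi$ by at most
\[
\exp\bigl((\lambda-1)(c(\ell)-2b(\ell))\bigr)\le 1 .
\]

Each move shrinks $A_1$, so the algorithm stops after at most $m$ moves, with $Y_i\le 1/2$ for all $i\ge 2$.
At that point, for $a\in N_i$ with $i\ge 2$, the inequality $\prod_j(1-z_j)\ge 1-\sum_j z_j$ for $z_j\in[0,1]$ gives
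\[
1-v_a(A_i)/2\le y_a\le Y_i\le 1/2,
\]
so $v_a(A_i)\ge 1$.
For $a\in N_1$, \eqref{eq:half} gives $v_a(A_1)\ge p/2\ge 1$.
By Lemma~\ref{lem:normal}, all agents are satisfied.

Finally, the algorithm runs in polynomial time.
The numbers $\lambda$ and $p$ are the least integers with $(2^R)^\lambda\ge 2^W$ and $\lambda^p\ge(2^W)^{18}$, where $2^R$ and $2^W$ are integers no larger than $2^n$.
Each weight is a product of at most $m$ rationals of polynomial length, so the test $c(\ell)\le 2b(\ell)$ can be carried out exactly.
\end{proof}

\section{Lower Bound}

We now prove Theorem~\ref{thm:lb}, using an instance with $\lambda p$ items.
The first step is to see how many of these items a single group can be made to need.
We work with powers of two ($1,2,4,\dots$) so that the items split evenly into blocks.

\begin{lemma}\label{lem:demand}
Let $p$ be a power of two, let $m=\lambda p$, and fix a group $N_i$.
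For any real number $z$ with
\[
0<z\le\min\left\{p,\ \frac{w_i}{5\log\lambda}\right\},
\]
the members of $N_i$ can be given item values in $\{0,1\}$ so that every bundle satisfying all of them has more than $(\lambda-1)z$ items.
\end{lemma}

\begin{proof}
If $z\le 1$, let every member value every item at $1$.
Her share is $\lambda$, so she needs $\lambda>(\lambda-1)z$ items.

If $z>1$, let $r$ be the smallest power of two with $r\ge z$.
Then $r<2z$, and $r$ divides $p$.
Split $M$ into $\lambda r$ blocks of $p/r$ items each.
Since $e<2^{3/2}\le\lambda^{3/2}$, the number of ways to choose $r$ blocks is
\[
\binom{\lambda r}{r}\le(e\lambda)^r\le\lambda^{5r/2}<\lambda^{5z}\le 2^{w_i}=n_i+1 .
\]
We can therefore assign a different member of $N_i$ to each choice of $r$ blocks.
She values the $p$ items in those blocks at $1$ and all other items at $0$, so her share is $1$.
Any remaining members value all items at $0$.
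A bundle that is disjoint from some $r$ blocks is worthless to the member assigned to them.
Hence a bundle satisfying all members meets at least $\lambda r-(r-1)>(\lambda-1)z$ blocks, and has at least that many items.
\end{proof}

It remains to choose $z$ in proportion to $w_i$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $W/(20\log\lambda)<1$, there is nothing to prove.
Otherwise, let $p$ be the power of two with
\[
\frac{W}{20\log\lambda}<p\le\frac{W}{10\log\lambda}.
\]
Take $m=\lambda p$ items, and for each group $N_i$ let
\[
z_i=\frac{\lambda}{\lambda-1}\cdot\frac{w_i}{W}\cdot p .
\]
By \eqref{eq:lambda}, we have $w_i\le w_1=W-R\le\frac{\lambda-1}{\lambda}W$, so $z_i\le p$.
Since $\lambda\ge 2$, we also have $z_i\le 2w_ip/W\le w_i/(5\log\lambda)$.
Lemma~\ref{lem:demand} thus provides utilities for which $N_i$ needs more than $(\lambda-1)z_i=mw_i/W$ items.
Summing over $i$, an $\mms{p}$ allocation would need more than $m$ items, so none exists.
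Observation~\ref{obs:mono} gives $\minshare(n_1,\dots,n_g)>p>W/(20\log\lambda)$.
\end{proof}

\section{Conclusion}

We have shown that a greedy algorithm and a counting argument suffice to determine $\minshare$ up to an absolute constant, for all group sizes.
The parameter $\lambda$ accounts for both regimes found by \citet{MS24}.
It is the base of the growing weights in the upper bound, and the ratio $m/p$ in the lower bound.

Our constants were chosen to keep the proofs short, and narrowing the gap between them is a natural next step.
The two theorems also show that binary utilities are as hard as general additive utilities up to a constant factor.
It would be interesting to know whether this factor tends to $1$ when the number of groups is fixed and the groups become large.

\end{document}
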